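# Measurement-induced localization of a lattice particle: A stochastic approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum particle hopping on $\mathbb Z^d$, or on a large torus, while the occupation of every site is continuously monitored with strength $\gamma$. Simulations and a one-loop calculation by Jin and Martin indicated a measurement-induced localization transition in every dimension $d>1$. We prove that the transition exists if and only if $d\ge3$. For $d=1,2$, the time-averaged inverse participation ratio is bounded below, uniformly in the volume, for every $\gamma>0$. For $d\ge3$ the same holds when $\gamma$ is large. When $d\ge3$ and $\gamma$ is small, this ratio is of the order of the inverse volume, single trajectories spread diffusively, and the measurement record is absolutely continuous with respect to pure noise. The proofs use the linear stochastic Schrödinger equation that unravels the dephasing master equation.

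## 1. Introduction

We determine the dimensions in which continuous monitoring of a particle on a lattice produces a localization transition. The question concerns a nonlinear stochastic equation, and we answer it by estimating moments of a linear one.

### 1.1. The dephasing master equation

Let $\Lambda$ be $\mathbb Z^d$ or the torus $\Lambda_N=(\mathbb Z/N\mathbb Z)^d$, with $N\ge3$. On $\ell^2(\Lambda)$ consider the hopping Hamiltonian $H\varphi(x)=\sum_{y\sim x}\varphi(y)$ and the projections $n_x=|x\rangle\langle x|$. If all the $n_x$ are monitored with strength $\gamma>0$ and the outcomes are discarded, the state obeys

$$\frac{d}{dt}\rho_t=-i[H,\rho_t]+\gamma\Big(\sum_x n_x\rho_tn_x-\rho_t\Big).\tag{1.1}$$

This equation shows no transition. Its solutions on $\mathbb Z^d$ spread diffusively for all $d$ and $\gamma$; see [17] and, for related models, [12].

### 1.2. Stochastic Schrödinger equations

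If the outcomes are kept, the state is a random unit vector $Y_t$ that satisfies

$$dY_t=-iHY_t\,dt-\frac\gamma2\sum_x\big(n_x-p_t(x)\big)^2Y_t\,dt+\sqrt\gamma\sum_x\big(n_x-p_t(x)\big)Y_t\,dB^x_t .\tag{1.2}$$

Here $p_t(x)=|Y_t(x)|^2$, and the $B^x$ are independent real Wiener processes. Localization is measured by the inverse participation ratio and its time average,

$$I_t=\sum_xp_t(x)^2,\qquad \bar I_t=\frac1t\int_0^tI_s\,ds .$$

We have $I_t\le\max_xp_t(x)\le I_t^{1/2}$. On $\Lambda_N$ we also have $I_t\ge N^{-d}$, with equality for a uniformly spread state.

We shall work mostly with the linear equation

$$X_t=\xi-\int_0^t\Big(iH+\frac\gamma2\Big)X_s\,ds+\sqrt\gamma\sum_x\int_0^tn_xX_s\,dW_s^x,\tag{1.3}$$

and with $Z_t=\|X_t\|^2$. The $W^x$ are independent Wiener processes under a reference probability $\mathbb P$.

### 1.3. Principal objectives

Measurement-induced transitions are changes in the behavior of quantum trajectories that the averaged state does not detect [15, 19]. Equation (1.2) is the one-particle case of the monitored free fermion model of [5]. Jin and Martin [11] studied it by simulation and by a one-loop renormalization group calculation, following their work on a monitored classical walker [10]. Their results indicate that, for $d>1$, the particle passes from a delocalized to a localized phase as $\gamma$ increases.

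Our first objective shows that the delocalized phase is absent in two dimensions.

**(O1)** To prove that $\liminf_t\bar I_t\ge c>0$, with $c$ independent of the volume, for every $\gamma>0$ if $d\le2$, and for large $\gamma$ in every dimension.

Earlier rigorous work on long-time behavior covers, among other cases, the measurement of the position operator of a free particle on the line [2] and invariant measures in a fixed finite dimension [3]. These results do not describe the dependence on the volume. Our second objective establishes the other phase.

**(O2)** To prove that, for $d\ge3$ and small $\gamma$, $\limsup_t\bar I_t=O(N^{-d})$ on $\Lambda_N$, and that single trajectories on $\mathbb Z^d$ spread diffusively.

The third objective expresses both results in terms of steady states.

**(O3)** To bound the mean inverse participation ratio of every invariant measure of (1.2) on $\Lambda_N$.

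To our knowledge, none of these statements had been proved.

### 1.4. Approach

Mora [16] derives properties of quantum master equations from the representation $\rho_t=\mathbb E|X_t\rangle\langle X_t|$, and passes to the nonlinear equation by weighting $\mathbb P$ with $\|X_t\|^2$; see also [1, 20]. We take over this idea. The weight $Z_t$ grows at rate $2\gamma I_t$, so the two phases can be distinguished by moments of $Z_t$. The representation then allows us to estimate these moments through (1.1), which is explicitly solvable.

In this picture $Z_t$ resembles the partition function of a directed polymer, and we borrow three ideas from that theory:

- the relation between free energy and overlap [6, 7];
- the second moment method for $d\ge3$ [4, 9];
- the fractional moment method for $d\le2$ [8, 13].

The polymer proofs use a sum over paths with positive weights. No such sum is available for (1.3), because paths interfere. The next two subsections describe what replaces it.

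### 1.5. Technical ideas: Localization

We show that $\mathbb E\|X_t\|$ decays exponentially. By linearity and the triangle inequality, it suffices to prove that $\mathbb E\|X_T\|$ is small for one large $T$, uniformly over initial states supported in a box of side $\sqrt T$.

To this end we construct a test that distinguishes the measurement record from pure noise. As in Lacoin's work [13], the test is a quadratic form in the noise. We compute its moments by applying the master equation between successive insertions of the $n_x$. For $d\le2$ the signal is of order $T\log T$, and the noise is at most of order $T\sqrt{\log T}$.

### 1.6. Technical ideas: Delocalization

Here we show that $\mathbb EZ_t^2$ stays bounded. A direct expansion in $\gamma$ has no small parameter, because the noise regenerates off-diagonal matrix elements as fast as dephasing removes them.

We therefore separate two scales. The density averaged over boxes of side $1/\gamma$ is controlled by $\mathbb E\|X_t\|_4^4$, through transience of the averaged motion. Conversely, dispersion controls $\mathbb E\|X_t\|_4^4$ by the averaged density, with a gain of $\gamma^{1/3}$. The two estimates close when $\gamma$ is small.

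### 1.7. Outline

Section 2 relates $I_t$ to the moments of $Z_t$. Sections 3, 4 and 5 contain the results corresponding to (O1), (O2) and (O3). All proofs are in Section 6.

### 1.8. Notation

We write $\|\cdot\|$ and $\|\cdot\|_r$ for the norms of $\ell^2$ and $\ell^r$. We put $\{A,B\}=AB+BA$ and $U_t=e^{-itH}$. The semigroup that solves (1.1) is $\mathcal S_t$, and $\mathcal T_t$ is its adjoint on bounded operators. Both are contractions, for the trace norm and the operator norm respectively. Functions on $\Lambda$ act by multiplication. Distances in $\Lambda$ refer to the supremum norm.

The dual group of $\Lambda$ is $\Gamma\subset(-\pi,\pi]^d$, with normalized Haar measure $dq$. For $k\in\Gamma$ we set $|k|=\sum_j|k_j|$ and $e_k(x)=e^{ik\cdot x}$. The Fourier multiplier with symbol $f$ is $f(P)$. Thus $H=\varepsilon(P)$, where $\varepsilon(q)=2\sum_j\cos q_j$.

The sum of the moduli of the Fourier coefficients of $f$ is denoted by $\|f\|_A$. This norm is submultiplicative, and it bounds the norm of $f(P)$ on every $\ell^r$.

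For an integer $L\ge1$ (with $L\le N$ on the torus), $\mathcal P_L$ is a fixed partition of $\Lambda$ into boxes whose side lengths lie in $[L,2L)$. The letters $C,c$ denote positive constants that never depend on $N$.

## 2. Probabilistic representation of the participation ratio

Let $(W^x)$ be the coordinate process on path space, with its natural filtration $(\mathcal F_t)$ and Wiener measure $\mathbb P$. The symbol $\mathbb E$ refers to $\mathbb P$. Since $H$ is bounded and $\sum_x\|n_x\varphi\|^2=\|\varphi\|^2$, equation (1.3) has a unique solution $X=X(\xi)$, which is linear in $\xi$. Initial states are unit vectors unless we say otherwise.

The following theorem collects standard facts [1, 16, 20] in the form we need.

**Theorem 2.1.**

(a) *$Z$ is a strictly positive martingale, and*
$$\mathbb EZ_t^2=1+4\gamma\int_0^t\mathbb E\|X_s\|_4^4\,ds\le e^{4\gamma t}.\tag{2.1}$$

(b) *Let $\mathbb Q=\mathbb Q_\xi$ be the probability that equals $Z_t\cdot\mathbb P$ on each $\mathcal F_t$, and put $Y=X/\|X\|$. Under $\mathbb Q$, the processes $B^x_t=W^x_t-2\sqrt\gamma\int_0^tp_s(x)\,ds$ are independent Wiener processes, and $Y$ solves (1.2). Moreover,*
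$$\log Z_t=M_t+2\gamma\int_0^tI_s\,ds,\tag{2.2}$$
*where $M$ is a continuous $\mathbb Q$-martingale with bracket $4\gamma\int_0^tI_s\,ds$.*

(c) *$\rho_t:=\mathcal S_t(|\xi\rangle\langle\xi|)=\mathbb E|X_t\rangle\langle X_t|=\mathbb E_{\mathbb Q}|Y_t\rangle\langle Y_t|$.*

*Proof.* See Section 6.1. ∎

Thus $\mathbb Q$ is the physical law of the measurement record $W$, while $\mathbb P$ is the law of the record in the absence of a particle. We next turn moment bounds under $\mathbb P$ into almost sure statements under $\mathbb Q$.

**Theorem 2.2.**

(a) *Let $a,T>0$. Suppose that $\sup_n e^{anT}\,\mathbb E\|X_{nT}(\xi)\|<\infty$ for every finitely supported $\xi$. Then, for every $\xi$, $\liminf_t\bar I_t\ge a/\gamma$ $\mathbb Q$-a.s.*

(b) *Let $a\ge0$, and suppose that $\sup_te^{-at}\,\mathbb EZ_t^2<\infty$. Then $\limsup_t\bar I_t\le a/(2\gamma)$ $\mathbb Q$-a.s. If $a=0$, then $\mathbb Q\ll\mathbb P$ and $\int_0^\infty I_t\,dt<\infty$ $\mathbb Q$-a.s.*

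*Proof.* See Section 6.2. ∎

## 3. The localized phase

Our first main theorem rules out a delocalized phase in low dimensions.

**Theorem 3.1.** *Let $d\in\{1,2\}$ and $\gamma>0$. There is $c=c(d,\gamma)>0$ such that, on $\mathbb Z^d$ and on every torus $\Lambda_N$, and for every initial state,*
$$\liminf_{t\to\infty}\bar I_t\ge c\qquad\mathbb Q\text{-a.s.}$$

*Proof.* See Section 6.3. ∎

Strong monitoring localizes the particle in any dimension.

**Theorem 3.2.** *Let $d\ge1$ and $\gamma>4d$. On $\mathbb Z^d$ and on every torus, and for every initial state,*
$$\liminf_{t\to\infty}\bar I_t\ge\frac12-\frac{2d}\gamma\qquad\mathbb Q\text{-a.s.}$$

*Proof.* See Section 6.4. ∎

**Remark 3.1.** Under either theorem, a single site carries a fixed fraction of the probability during a positive fraction of the time. By (2.2), $Z_t$ grows exponentially under $\mathbb Q$, so $\mathbb Q$ and $\mathbb P$ are mutually singular.

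**Remark 3.2.** For $d=2$, our test gains only a factor $\sqrt{\log T}$, so the time scale produced by the proof is very large when $\gamma$ is small. This is consistent with a crossover that looks like a transition on lattices of accessible size. Theorem 3.1 concerns one particle. It says nothing about the transition predicted for fermions at positive density [18].

## 4. The delocalized phase

Our second main theorem treats weak monitoring.

**Theorem 4.1.** *For each $d\ge3$ there is $\gamma_0(d)>0$ such that the following holds for $0<\gamma\le\gamma_0(d)$ and every initial state.*

(i) *On $\mathbb Z^d$ we have $\sup_t\mathbb EZ_t^2\le2$. Hence $\mathbb Q\ll\mathbb P$ and $\int_0^\infty I_t\,dt<\infty$ $\mathbb Q$-a.s.*

(ii) *On $\Lambda_N$ with $N\ge N_0(d,\gamma)$,*
$$\limsup_{t\to\infty}\bar I_t\le\Big(\frac{16\pi d}{\gamma}\Big)^dN^{-d}\qquad\mathbb Q\text{-a.s.}$$

*Proof.* See Section 6.5. ∎

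In this phase a single trajectory has the same Gaussian profile as the averaged state.

**Theorem 4.2.** *In the setting of Theorem 4.1(i), for every $k\in\mathbb R^d$,*
$$\sum_xe^{ik\cdot x/\sqrt t}\,p_t(x)\longrightarrow e^{-2\,k\cdot k/\gamma}\qquad\text{in }\mathbb Q\text{-probability as }t\to\infty .$$

*Proof.* See Section 6.6. ∎

**Remark 4.1.** Since $\mathbb Q\ll\mathbb P$, even an infinitely long record does not establish with certainty that a particle is present, although every site is monitored at all times.

## 5. Stationary states

On a torus, (1.2) defines a Feller process on a compact sphere, so it has invariant probability measures. For such a measure $\pi$, put $I(\pi)=\int\|y\|_4^4\,\pi(dy)$. The next theorem summarizes the phase diagram.

**Theorem 5.1.** *Let $\pi_N$ be any invariant probability measure of (1.2) on $\Lambda_N$.*

(i) *If $d\le2$ and $\gamma>0$, or if $\gamma>4d$, then $\inf_NI(\pi_N)>0$.*

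(ii) *If $d\ge3$ and $\gamma\le\gamma_0(d)$, then $1\le N^dI(\pi_N)\le(16\pi d/\gamma)^d$ for all $N\ge N_0(d,\gamma)$.*

*In particular, both phases occur if and only if $d\ge3$.*

*Proof.* See Section 6.7. ∎

**Remark 5.1.** We do not prove that a single critical value separates the two phases when $d\ge3$. Changing $\gamma$ alters the motion as well as the information gained, and we know of no monotonicity in $\gamma$.

## 6. Proofs

### 6.1. Proof of Theorem 2.1

Itô's formula gives $dZ_t=2\sqrt\gamma\sum_x|X_t(x)|^2\,dW^x_t$. Since $I_t\le1$, $Z$ is the stochastic exponential of a martingale whose bracket is at most $4\gamma t$. Hence $Z$ is a strictly positive martingale with moments of all orders. The Itô isometry and Gronwall's lemma give (2.1).

Statement (b) follows from Girsanov's theorem and Itô's formula, with $M_t=2\sqrt\gamma\sum_x\int_0^tp_s(x)\,dB^x_s$. Statement (c) follows by taking expectations in the next lemma, which we use throughout.

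**Lemma 6.1.** *For every bounded operator $O$,*
$$\langle X_t,OX_t\rangle=\langle\xi,\mathcal T_t(O)\xi\rangle+\sqrt\gamma\sum_x\int_0^t\big\langle X_s,\{n_x,\mathcal T_{t-s}(O)\}X_s\big\rangle\,dW_s^x,\tag{6.1}$$
*and the stochastic integral is square integrable.*

*Proof.* The generator of $\mathcal T$ is the bounded map $O\mapsto i[H,O]+\gamma(\sum_xn_xOn_x-O)$. Apply Itô's formula to $s\mapsto\langle X_s,\mathcal T_{t-s}(O)X_s\rangle$; the drift terms cancel. Square integrability follows from (2.1) and the bound $\sum_x|\langle\varphi,\{n_x,O\}\varphi\rangle|^2\le4\|O\|^2\|\varphi\|^4$. ∎

We also record the Markov property. The process $X_{s+\cdot}$ solves (1.3) with initial state $X_s$ and the shifted noise. Consequently, under $\mathbb Q$ and conditionally on $\mathcal F_s$, the shifted record has law $\mathbb Q_{Y_s}$.

### 6.2. Proof of Theorem 2.2

The bracket of $M$ is at most $4\gamma t$, so (2.2) gives $t^{-1}\log Z_t-2\gamma\bar I_t\to0$ $\mathbb Q$-a.s. Since $0\le I\le1$, it suffices to study $\log Z_t$ along an arithmetic progression of times.

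(a) Fix $b'<b<2a$. Let $\xi'$ be a finitely supported unit vector, and put $A_n=\{Z_{nT}(\xi')>e^{bnT}\}$. Then
$$\mathbb P(A_n)\le e^{-bnT},\qquad \mathbb Q_{\xi'}(A_n^c)\le e^{bnT/2}\,\mathbb E\|X_{nT}(\xi')\| .$$
The last quantity is summable, so $\mathbb Q_{\xi'}$-a.s. $A_n$ occurs for all large $n$.

Now let $\xi$ be arbitrary. By linearity and Cauchy–Schwarz, $\mathbb E|Z_t(\xi)-Z_t(\xi')|\le2\|\xi-\xi'\|$ for all $t$. Therefore $A_n$ occurs for all large $n$ with $\mathbb Q_\xi$-probability at least $1-2\|\xi-\xi'\|$. Furthermore,
$$\mathbb Q_\xi\big(A_n\cap\{Z_{nT}(\xi)\le e^{b'nT}\}\big)\le e^{(b'-b)nT},$$
which is summable. Thus $\liminf_n(nT)^{-1}\log Z_{nT}(\xi)\ge b'$ with $\mathbb Q_\xi$-probability at least $1-2\|\xi-\xi'\|$. Let $\xi'\to\xi$ and $b'\to2a$.

(b) For $b>a$, the bound $\mathbb Q(Z_n\ge e^{bn})\le e^{-bn}\,\mathbb EZ_n^2$ is summable. This proves the first claim.

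If $a=0$, then $Z_t\to Z_\infty$ in $L^2(\mathbb P)$ and $\mathbb Q=Z_\infty\cdot\mathbb P$. On the event $\{\int_0^\infty I_t\,dt=\infty\}$, formula (2.2) and the strong law for martingales give $Z_t\to\infty$ $\mathbb Q$-a.s. So this event has $\mathbb Q$-probability zero. ∎

### 6.3. Proof of Theorem 3.1

In this subsection, constants may depend on $d$ and $\gamma$. The first two lemmas hold in every dimension. We begin by solving the adjoint master equation in Fourier variables.

**Lemma 6.2.** *Put $\omega_k(q)=\varepsilon(q+k)-\varepsilon(q)$. Then $\mathcal T_t(e_k)=e_k\,m_{t,k}(P)$, where*
$$m_{t,k}(q)=E\exp\Big(i\int_0^t\omega_k(q_s)\,ds\Big).\tag{6.2}$$
*Here $(q_s)$ starts at $q$ and is resampled from $dq$ at rate $\gamma$. With $g_t(k)=\int m_{t,k}\,dq$,*
$$m_{t,k}=e^{-\gamma t}e^{it\omega_k}+\gamma\int_0^te^{-\gamma s}e^{is\omega_k}\,g_{t-s}(k)\,ds.\tag{6.3}$$
*The function $g_t$ is the characteristic function of the diagonal of $\mathcal S_t(n_0)$. Finally, for bounded $f$,*
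$$\mathcal T_t(f(P))=e^{-\gamma t}f(P)+(1-e^{-\gamma t})\int f\,dq.\tag{6.4}$$

*Proof.* We have $He_k=e_k\,\varepsilon(P+k)$, and the diagonal part of $f(P)$ is the scalar $\int f\,dq$. Hence the generator of $\mathcal T$ maps $e_kf(P)$ to $e_k\tilde f(P)$, where
$$\tilde f=i\omega_kf+\gamma\Big(\int f\,dq-f\Big).$$
The Feynman–Kac and Duhamel formulas give (6.2) and (6.3), and the case $k=0$ gives (6.4). Lastly, $\operatorname{tr}(e_k\mathcal S_t(n_0))=\langle0|\mathcal T_t(e_k)|0\rangle=g_t(k)$. ∎

Next we bound the displacement of the averaged state.

**Lemma 6.3.** *Let $\xi$ be supported in $S\subset\Lambda$, and put $w=\operatorname{dist}(\cdot,S)$.*

(a) *$\|e^{\theta w}U_t\xi\|\le e^{4d\theta t}$ for $0<\theta\le1$ and $t\ge0$.*

(b) *$\sum_xw(x)^6\rho_t(x,x)\le C(1+t)^3$.*

*Proof.* (a) For $w_j=\min(w,j)$ we have
$$\|e^{\theta w_j}He^{-\theta w_j}-H\|\le2d(e^\theta-1)\le4d\theta.$$
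Apply Gronwall's lemma, and let $j\to\infty$.

(b) Cut $[0,t]$ at the points of a Poisson process of rate $\gamma$, obtaining intervals of lengths $r_0,\dots,r_n$. By Duhamel's expansion of (1.1), the diagonal of $\rho_t$ is the law of $x_0+\eta_1+\dots+\eta_n$. Given the $r_i$, these variables are independent, with laws $|U_{r_0}\xi|^2$ and $|U_{r_i}\delta_0|^2$ respectively.

The $\eta_i$ are symmetric. On the torus we lift them to symmetric $\mathbb Z^d$-valued variables of minimal length. Part (a), with $\theta=1/(1+r_i)$, bounds the conditional $L^6$ norms of $w(x_0)$ and $\eta_i$ by $C(1+r_0)$ and $C(1+r_i)$. The inequalities of Khintchine and Minkowski now give
$$\sum_xw(x)^6\rho_t(x,x)\le C\,E\Big(\sum_i(1+r_i)^2\Big)^3 .$$

We have $\sum_i(1+r_i)^2\le2(n+1)+2\int_0^t\lambda(s)\,ds$, where $\lambda(s)$ is the length of the interval containing $s$. Each $\lambda(s)$ is stochastically dominated by a sum of two exponential variables of rate $\gamma$. Hence the $L^3$ norm of this bound is at most $C(1+t)$. ∎

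We now construct the test. From here on $d\le2$. Let $T$ be large, and put $u=\sqrt T$ and $L=\lceil\sqrt T\rceil$. On the torus, $N$ is assumed large in terms of $T$. For $1\le r\le u$ define
$$\phi_r(x)=\prod_{j=1}^d\Big(1-\frac{|x_j|}{\lceil R\sqrt r\rceil}\Big)_+ .$$
By Lemma 6.3(b), we can fix $R=R(d,\gamma)$ so that
$$\sum_x\phi_r(x)\,\mathcal S_r(n_0)(x,x)\ge\tfrac12\qquad(1\le r\le u).\tag{6.5}$$
Since $\phi_r$ is the autocorrelation of the normalized indicator of a cube, $\phi_r=\int e_k\,\nu_r(dk)$ for a probability measure $\nu_r$ on $\Gamma$. Also $\|\phi_r\|^2\le Cr$, because $d\le2$.

For $t\ge u$ put
$$\Phi_t(y)=\sum_x\int_{t-u}^{t-1}\frac{\phi_{t-s}(y-x)}{t-s}\,dW^x_s,\qquad G_t=\sum_yp_t(y)\Phi_t(y).$$
Under $\mathbb P$, the variance of $\Phi_t(y)$ is
$$v=\int_1^ur^{-2}\|\phi_r\|^2\,dr\le C\log T.$$
The following lemma computes the effect of the particle on $\Phi$.

**Lemma 6.4.** *There is a number $\mu$, with $\frac12\sqrt\gamma\log T\le\mu\le\sqrt\gamma\log T$, such that for every initial state and every $t\ge2u$,*
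$$\mathbb E_{\mathbb Q}\sum_yp_t(y)\Phi_t(y)^2\le C\log^2T,\tag{6.6}$$
$$\big|\mathbb E_{\mathbb Q}(G_t\mid\mathcal F_{t-2u})-\mu\big|\le Ce^{-\gamma u}\log T.\tag{6.7}$$

*Proof.* Let $f_s(x)$ be a bounded, real, deterministic function supported on finitely many sites, and put $W(f)=\sum_x\int_0^tf_s(x)\,dW^x_s$. Lemma 6.1 and the Itô isometry give
$$\mathbb E\big[\langle X_t,OX_t\rangle W(f)\big]=\sqrt\gamma\int_0^t\operatorname{tr}\big(O\,\mathcal S_{t-s}\{f_s,\rho_s\}\big)\,ds.\tag{6.8}$$
Write $W(f)^2-\mathbb EW(f)^2$ as twice an iterated Itô integral. Using (6.1) and then (6.8), we obtain
$$\mathbb E\big[\langle X_t,OX_t\rangle\big(W(f)^2-\mathbb EW(f)^2\big)\big]=2\gamma\iint_{s<s'<t}\operatorname{tr}\Big(O\,\mathcal S_{t-s'}\big\{f_{s'},\mathcal S_{s'-s}\{f_s,\rho_s\}\big\}\Big)\,ds\,ds'.\tag{6.9}$$

We apply these formulas with $O=n_y$ and $W(f)=\Phi_t(y)$, and sum over $y$. Writing $r=t-s\in[1,u]$, we have
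$$f_s=\frac1r\int e^{ik\cdot y}\,e_{-k}\,\nu_r(dk).$$
For a trace-class operator $\sigma$, the sum $\sum_ye^{ik\cdot y}\operatorname{tr}(n_y\sigma)=\operatorname{tr}(e_k\sigma)$ converges absolutely, and $\sum_y|\operatorname{tr}(n_y\sigma)|$ is at most the trace norm of $\sigma$. This justifies the exchanges of sums and integrals below.

After summation, the integrand in (6.9) is $(rr')^{-1}$ times an average of terms
$$\operatorname{tr}\Big(e_{k+k'}\,\mathcal S_{t-s'}\big\{e_{-k'},\mathcal S_{s'-s}\{e_{-k},\rho_s\}\big\}\Big),$$
where $r'=t-s'$. Each term has modulus at most $4$. The left side of (6.6) is therefore at most $v+4\gamma\log^2u$, which proves (6.6).

In the same way, (6.8) gives
$$\mathbb E_{\mathbb Q}G_t=\sqrt\gamma\int_1^u\frac{dr}r\int\operatorname{tr}\big(\rho_{t-r}\{e_{-k},\mathcal T_r(e_k)\}\big)\,\nu_r(dk).$$
By Lemma 6.2, the anticommutator equals $m_{r,k}(P)+m_{r,k}(P-k)$. Both symbols are bounded by $1$ and have mean $g_r(k)$. Hence, by (6.4), the trace differs from $2g_r(k)$ by at most $4e^{-\gamma(t-r)}$. Define
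$$\mu=2\sqrt\gamma\int_1^u\frac{dr}{r}\int g_r(k)\,\nu_r(dk).$$
The inner integral is the left side of (6.5), so it lies in $[\frac12,1]$. This gives the bounds on $\mu$.

Taking $t=2u$, we obtain $|\mathbb E_{\mathbb Q}G_{2u}-\mu|\le Ce^{-\gamma u}\log T$ for every initial state. The Markov property now yields (6.7). ∎

We can now distinguish $\mathbb Q$ from $\mathbb P$ on a single time block.

**Lemma 6.5.** *Let $\delta>0$. If $T$ is large enough, and $N\ge N_0(T)$ on the torus, then $\mathbb E\|X_T(\xi)\|\le\delta$ for every $\xi$ supported in a box of $\mathcal P_L$.*

*Proof.* Fix $K\ge1$, and let $D$ be the set of sites within distance $KL$ of the box. Then $|D|\le CK^2T$. Define
$$F=\sum_{y\in D}\int_{2u}^T\Phi_t(y)\,dW_t^y,\qquad A=\Big\{F>\frac\gamma2\,T\log T\Big\}.$$
Since $\mathbb EF^2\le T|D|v\le CK^2T^2\log T$, we have
$$\mathbb P(A)\le CK^2/\log T.\tag{6.10}$$

Under $\mathbb Q$, Theorem 2.1(b) gives
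$$F=2\sqrt\gamma\,\mu(T-2u)+F_1+2\sqrt\gamma\,(F_2-F_3),$$
where
$$F_1=\sum_{y\in D}\int_{2u}^T\Phi_t(y)\,dB^y_t,\qquad F_2=\int_{2u}^T(G_t-\mu)\,dt,\qquad F_3=\int_{2u}^T\sum_{y\notin D}p_t(y)\Phi_t(y)\,dt .$$
The constant term is at least $\gamma(T-2u)\log T$. We estimate the other three.

The field $\Phi_t$ is the sum of the same stochastic integral taken against $B$ and of the drift $2\sqrt\gamma\int_1^ur^{-1}\phi_r*p_{t-r}\,dr$. The drift has $\ell^2$ norm at most $C\sqrt u$. Hence
$$\mathbb E_{\mathbb Q}F_1^2\le CT(|D|v+u)\le CK^2T^2\log T.$$

By Jensen's inequality and (6.6), $\mathbb E_{\mathbb Q}(G_t-\mu)^2\le C\log^2T$. If $t'\ge t+2u$, conditioning on $\mathcal F_{t'-2u}$ and using (6.7) gives $|\mathbb E_{\mathbb Q}(G_t-\mu)(G_{t'}-\mu)|\le Ce^{-\gamma u}\log^2T$. Therefore
$$\mathbb E_{\mathbb Q}F_2^2\le C\big(Tu+T^2e^{-\gamma u}\big)\log^2T .$$

By Theorem 2.1(c) and Lemma 6.3(b), $\mathbb E_{\mathbb Q}\sum_{y\notin D}p_t(y)\le CK^{-6}$ for $t\le T$. Cauchy–Schwarz and (6.6) then give
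$$\mathbb E_{\mathbb Q}|F_3|\le CK^{-3}\,T\log T.$$

For large $T$, the inequalities of Chebyshev and Markov yield
$$\mathbb Q(A^c)\le C\Big(\frac{K^2}{\log T}+T^{-1/2}+e^{-\gamma\sqrt T}+K^{-3}\Big).\tag{6.11}$$
Finally, applying Cauchy–Schwarz on $A$ and on $A^c$ gives
$$\mathbb E\|X_T\|\le\mathbb P(A)^{1/2}+\mathbb Q(A^c)^{1/2}.$$
In (6.10) and (6.11), choose first $K$ and then $T$ large. ∎

*Proof of Theorem 3.1.* Let $\xi$ be supported in a box of $\mathcal P_L$. At most $C(1+j)^{d-1}$ boxes $\Delta$ have distance from it in $[jL,(j+1)L)$. For such a box and $j\ge1$, Lemma 6.3(b) gives
$$\mathbb E\|1_\Delta X_T\|\le\operatorname{tr}(1_\Delta\rho_T)^{1/2}\le Cj^{-3}.$$
Use Lemma 6.5 for $j<J$, and this bound for $j\ge J$. Then
$$\sum_{\Delta\in\mathcal P_L}\mathbb E\|1_\Delta X_T(\xi)\|\le CJ^2\delta+C/J,$$
with $C$ independent of $T$. Fix $J$, then $\delta$, and then $T$, so that the right side is at most $e^{-1}$.

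For a finitely supported $\xi$, put $a_n=\sum_\Delta\mathbb E\|1_\Delta X_{nT}\|$. Decompose $X_{nT}=\sum_\Delta1_\Delta X_{nT}$, and evolve each piece with the noise after time $nT$. Linearity, independence and the triangle inequality give $a_{n+1}\le e^{-1}a_n$. Hence $\mathbb E\|X_{nT}\|\le a_0e^{-n}$.

Theorem 2.2(a) now gives $\liminf_t\bar I_t\ge1/(\gamma T)$ on $\mathbb Z^d$ and on all tori with $N\ge N_0(T)$. On the remaining tori, $I_t\ge N_0(T)^{-d}$. ∎

### 6.4. Proof of Theorem 3.2

Put $E_t(x)=\exp(\sqrt\gamma\,W^x_t-\gamma t)$. Variation of constants in (1.3) gives
$$X_t(x)=E_t(x)\xi(x)-i\int_0^t\frac{E_t(x)}{E_s(x)}\,(HX_s)(x)\,ds .$$
The ratio is independent of $\mathcal F_s$ and has mean $e^{-\gamma(t-s)/2}$. Thus $b_t(x)=e^{\gamma t/2}\,\mathbb E|X_t(x)|$ satisfies
$$b_t\le|\xi|+\int_0^tHb_s\,ds$$
pointwise. Since $b_t\le e^{\gamma t/2}$, iteration gives $b_t\le e^{tH}|\xi|$. Hence
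$$\mathbb E\|X_t\|\le\mathbb E\|X_t\|_1\le e^{-(\gamma/2-2d)t}\,\|\xi\|_1 ,$$
and Theorem 2.2(a) applies with $a=\gamma/2-2d$. ∎

### 6.5. Proof of Theorem 4.1

In this subsection $d\ge3$ and $\gamma\le1$, and constants depend on $d$ only. We set $L=\lceil1/\gamma\rceil$ and $h(t)=\mathbb E\|X_t\|_4^4$.

The first lemma supplies the small parameter. It localizes a standard dispersive estimate for the lattice Schrödinger group; compare [21].

**Lemma 6.6.** *On $\mathbb Z^d$, and on $\Lambda_N$ for $N\ge N_0(d,\gamma)$, every $\xi\in\ell^2(\Lambda)$ satisfies*
$$\gamma\int_0^{1/\gamma}\mathbb E\|X_t(\xi)\|_4^4\,dt\le C\gamma^{1/3}\sum_{\Delta\in\mathcal P_L}\|1_\Delta\xi\|^4 .$$

*Proof.* We first remove the noise. Let $U_t(x)$ be the convolution kernel of $U_t$. The mild form of (1.3) is
$$X_t(x)=e^{-\gamma t/2}(U_t\xi)(x)+\sqrt\gamma\sum_y\int_0^te^{-\gamma(t-s)/2}\,U_{t-s}(x-y)X_s(y)\,dW^y_s .$$
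Put $f_t(x)=(\mathbb E|X_t(x)|^4)^{1/2}$, so that $h(t)=\|f_t\|^2$. The Burkholder–Davis–Gundy and Minkowski inequalities give
$$f_t\le2|U_t\xi|^2+C\gamma\int_0^t|U_{t-s}(\cdot)|^2*f_s\,ds.$$
Since $\sum_x|U_t(x)|^2=1$, it follows that
$$\|f_t\|\le2\|U_t\xi\|_4^2+C\gamma\int_0^t\|f_s\|\,ds.$$
By Gronwall's lemma and Cauchy–Schwarz,
$$\int_0^{1/\gamma}h(t)\,dt\le C\int_0^{1/\gamma}\|U_t\xi\|_4^4\,dt.\tag{6.12}$$

Next we use dispersion. On $\mathbb Z^d$ we have $|U_t(x)|=\prod_j|J_{|x_j|}(2t)|$. The Bessel functions satisfy $|J_n(s)|\le\min(1,|s|^{-1/3})$ for all integers $n\ge0$ [14]. Hence
$$\gamma\int_{-1/\gamma}^{1/\gamma}\sup_x|U_t(x)|\,dt\le C\gamma^{1/3}.\tag{6.13}$$
The kernel on $\Lambda_N$ is the periodization of the kernel on $\mathbb Z^d$, whose $\ell^1$ tails tend to zero uniformly for $|t|\le1/\gamma$. So (6.13) also holds for $N\ge N_0(d,\gamma)$.

By Young's inequality in time, (6.13) bounds the map $\psi\mapsto\gamma\int_0^{1/\gamma}U_{t-s}\psi_s\,ds$ from $L^2_t\ell^1$ to $L^2_t\ell^\infty$. The $TT^*$ argument then gives
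$$\gamma\int_0^{1/\gamma}\|U_t\varphi\|_\infty^2\,dt\le C\gamma^{1/3}\|\varphi\|^2.\tag{6.14}$$

Finally we localize. Put $\xi_\Delta=1_\Delta\xi$. For $t\le1/\gamma$, Lemma 6.3(a) with $\theta=1/L$ gives
$$\|1_{\Delta'}U_t\xi_\Delta\|\le Ce^{-\operatorname{dist}(\Delta,\Delta')/L}\|\xi_\Delta\|.$$
Combining this with (6.14) and $\|\varphi\|_4^4\le\|\varphi\|_\infty^2\|\varphi\|^2$, we obtain
$$\Big(\gamma\int_0^{1/\gamma}\|1_{\Delta'}U_t\xi_\Delta\|_4^4\,dt\Big)^{1/4}\le C\gamma^{1/12}\,e^{-\operatorname{dist}(\Delta,\Delta')/(2L)}\,\|\xi_\Delta\| .$$
Sum over $\Delta$ by the triangle inequality, and take the $\ell^4$ norm in $\Delta'$. The matrix $e^{-\operatorname{dist}(\Delta,\Delta')/(2L)}$ has bounded row and column sums, so it is bounded on $\ell^4$. Together with (6.12), this proves the lemma. ∎

The second lemma quantifies the decay of long-wavelength modes.

**Lemma 6.7.** *If $|k|\le\gamma/4$, then $\sup_t\|m_{t,k}\|_A\le3$. If also $k\neq0$, then*
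$$\int_0^\infty\|m_{t,k}\|_A^2\,dt\le C\gamma|k|^{-2}.$$

*Proof.* We have $\omega_k(q)=\sum_j2\operatorname{Re}\big((e^{ik_j}-1)e^{iq_j}\big)$. Therefore
$$\|\omega_k\|_A\le2|k|\le\gamma/2,\qquad\int\omega_k\,dq=0,\qquad\int\omega_k^2\,dq\ge c|k|^2.$$
From (6.3),
$$\|m_{t,k}\|_A\le e^{-\gamma t/2}+\gamma\int_0^te^{-\gamma s/2}|g_{t-s}(k)|\,ds.\tag{6.15}$$
Since $|g_t|\le1$, the first claim follows.

Put $\chi_s=\int e^{is\omega_k}\,dq$. For $s\le1/\gamma$ we have $|s(\omega_k(q)-\omega_k(q'))|\le1$, and so
$$|\chi_s|^2=\iint\cos\big(s(\omega_k(q)-\omega_k(q'))\big)\,dq\,dq'\le1-cs^2|k|^2 .$$
Consequently,
$$\vartheta:=\gamma\int_0^\infty e^{-\gamma s}|\chi_s|\,ds\le1-c|k|^2/\gamma^2.$$
Integrating (6.3) in $q$ gives the renewal equation
$$g_t=e^{-\gamma t}\chi_t+\gamma\int_0^te^{-\gamma s}\chi_s\,g_{t-s}\,ds.$$
It implies
$$\int_0^\infty|g_t|^2\,dt\le\int_0^\infty|g_t|\,dt\le\frac1{\gamma(1-\vartheta)}\le C\gamma|k|^{-2}.$$
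Young's inequality, applied to (6.15), completes the proof. ∎

*Proof of Theorem 4.1.* Let $k',k''$ be independent and uniform on
$$\Gamma_0=\{k\in\Gamma:\max_j|k_j|\le\gamma/(8d)\},$$
and let $\nu$ be the law of $k'-k''$. It is supported in $\{|k|\le\gamma/4\}$. The Haar measure of $\Gamma_0$ is at least $(\gamma/(16\pi d))^d$, so the density of $\nu$ is at most $(16\pi d/\gamma)^d$. In particular, $\nu_0:=\nu(\{0\})$ vanishes on $\mathbb Z^d$, while on $\Lambda_N$
$$\nu_0\le\big(16\pi d/(\gamma N)\big)^d .$$

The Fourier transform $\int e_k(x)\,\nu(dk)=|Ee^{ik'\cdot x}|^2$ is nonnegative. It is at least $\frac12$ when $x$ is within distance $4/\gamma$ of the origin, and the boxes of $\mathcal P_L$ have diameter at most $4/\gamma$. Put $\hat Z_t(k)=\langle X_t,e_kX_t\rangle$. Then
$$\beta(t):=\int\mathbb E|\hat Z_t(k)|^2\,\nu(dk)\ge\frac12\,\mathbb E\sum_{\Delta\in\mathcal P_L}\|1_\Delta X_t\|^4 .$$

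*Step 1: the fine scale is controlled by the coarse scale.* Lemma 6.6 and the Markov property give
$$\gamma\int_t^{t+1/\gamma}h(s)\,ds\le C\gamma^{1/3}\beta(t).$$
Integrating over $t\in[0,\tau]$ bounds $\int_{1/\gamma}^\tau h$. The case $t=0$, together with $\beta(0)\le1$, bounds $\int_0^{1/\gamma}h$. Hence
$$\gamma\int_0^\tau h(s)\,ds\le C\gamma^{1/3}\Big(1+\gamma\int_0^\tau\beta(t)\,dt\Big).\tag{6.16}$$

*Step 2: the coarse scale is controlled by the fine scale.* If $O=e_k\,m(P)$, then $O$ and $O^*$ have norm at most $\|m\|_A$ on $\ell^4$. Hölder's inequality gives
$$\sum_x|\langle\varphi,\{n_x,O\}\varphi\rangle|^2\le4\|m\|_A^2\,\|\varphi\|_4^4.\tag{6.17}$$
By Lemmas 6.1 and 6.2 and the Itô isometry,
$$\mathbb E|\hat Z_t(k)|^2\le\|m_{t,k}\|_A^2+4\gamma\int_0^t\|m_{t-s,k}\|_A^2\,h(s)\,ds .$$

Since $d\ge3$, we have $\int_{0<|k|\le\gamma/4}|k|^{-2}\,dk\le C\gamma^{d-2}$, both on $\mathbb Z^d$ and on the torus. Lemma 6.7 therefore gives
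$$\int_{k\ne0}\int_0^\infty\|m_{t,k}\|_A^2\,dt\;\nu(dk)\le C/\gamma .$$
Put $z(t)=\mathbb EZ_t^2$. By (2.1), $z(t)=1+4\gamma\int_0^th$, which is finite. Since $\hat Z_t(0)=Z_t$, we obtain
$$\gamma\int_0^\tau\beta(t)\,dt\le Cz(\tau)+\gamma\nu_0\int_0^\tau z(t)\,dt.\tag{6.18}$$

*Step 3: conclusion.* Combining (6.16) and (6.18), and using $z\ge1$, we find
$$z(\tau)\le1+C\gamma^{1/3}\Big(z(\tau)+\gamma\nu_0\int_0^\tau z(t)\,dt\Big).$$
Choose $\gamma_0(d)\le1$ so that $C\gamma_0^{1/3}\le\frac12$. Then $z(\tau)\le2+\gamma\nu_0\int_0^\tau z$, and Gronwall's lemma gives
$$\mathbb EZ_\tau^2\le2e^{\gamma\nu_0\tau}.$$
Both statements now follow from Theorem 2.2(b). ∎

### 6.6. Proof of Theorem 4.2

Fix $k\in\mathbb R^d$ and $s>0$, and put $k_t=k/\sqrt t$. For large $t$ we have $|k_t|\le\gamma/4$. Lemma 6.1, started at time $s$, gives
$$\hat Z_t(k_t)=\big\langle X_s,e_{k_t}\,m_{t-s,k_t}(P)X_s\big\rangle+R_{s,t},$$
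where $R_{s,t}$ is a stochastic integral over $[s,t]$. By (6.17) and Lemma 6.7,
$$\mathbb E|R_{s,t}|^2\le36\gamma\int_s^\infty h(r)\,dr .$$
By (2.1) and Theorem 4.1(i), this tends to zero as $s\to\infty$.

To identify the limit of the first term, expand
$$\omega_{k_t}(q)=-\frac2{\sqrt t}\sum_jk_j\sin q_j-\frac1t\sum_jk_j^2\cos q_j+O(t^{-3/2}).$$
Both trigonometric sums have mean zero. In (6.2), the time integral of the second term vanishes in the limit, by the law of large numbers. The time integral of the first term obeys the central limit theorem for renewal-reward processes, with variance
$$2\int_0^\infty e^{-\gamma r}\,(2\,k\cdot k)\,dr=\frac{4\,k\cdot k}\gamma.$$
The starting point $q$ affects only the first holding interval. Hence $m_{t-s,k_t}\to e^{-2k\cdot k/\gamma}$ uniformly in $q$.

Since $e_{k_t}$ tends strongly to the identity, the first term converges in $L^2(\mathbb P)$ to $e^{-2k\cdot k/\gamma}Z_s$, by dominated convergence. Letting $s\to\infty$, we conclude that
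$$\hat Z_t(k_t)\longrightarrow e^{-2k\cdot k/\gamma}Z_\infty\qquad\text{in }L^2(\mathbb P).$$
Now $\mathbb Q\ll\mathbb P$, and $Z_t\to Z_\infty>0$ $\mathbb Q$-a.s. Dividing by $Z_t$ completes the proof. ∎

### 6.7. Proof of Theorem 5.1

By invariance, $I(\pi_N)=\int\mathbb E_{\mathbb Q_\xi}\bar I_t\;\pi_N(d\xi)$ for every $t>0$. Since $N^{-d}\le\bar I_t\le1$, Fatou's lemma applies in both directions as $t\to\infty$. Statement (i) follows from Theorems 3.1 and 3.2, and statement (ii) follows from Theorem 4.1(ii). ∎
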